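\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bigabs}[1]{\big\lvert#1\big\rvert}
\newcommand{\biggabs}[1]{\bigg\lvert#1\bigg\rvert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Merit factors from fourth moments]{Merit factors of difference set polynomials\\from fourth moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G\"unther and Schmidt determined the asymptotic merit factor of the Littlewood polynomials that come from Gordon-Mills-Welch difference sets, from Sidelnikov sets, and from unions of cyclotomic classes. We give a short proof of all three theorems. One fourth moment identity, with an error term controlled by the Dirichlet kernel, replaces the earlier estimates for exponential sums over polyhedra. The cyclotomic theorem then needs no Gauss sums, and the Gordon-Mills-Welch theorem needs only the Weil bound in place of a deep estimate of Katz. That estimate is still used for Sidelnikov sets.
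\end{abstract}

\maketitle

\section{Introduction}

How small the $L^4$ norm on the unit circle of a \emph{Littlewood polynomial}, one with coefficients in $\{-1,1\}$, can be is a question that goes back to Littlewood~\cite{Lit1968} and, in the language of autocorrelations, to Golay~\cite{Gol1972}. Write $e(x)=e^{2\pi ix}$ and $\norm{f}_\alpha^\alpha=\int_0^1\abs{f(e(x))}^\alpha\,dx$. The \emph{merit factor} $F(f)$ of a Littlewood polynomial $f$ with $t\ge 2$ coefficients is given by
\[
\frac{1}{F(f)}=\frac{\norm{f}_4^4}{t^2}-1.
\]
A recent preprint~\cite{Ope2026} announces that merit factors are unbounded. Our concern is with the classical algebraic families, for which exact limits are known.
\par
These families come from subsets $D$ of a cyclic group of order $n$, typically from \emph{difference sets}, meaning that all nonidentity elements of the group occur equally often as a difference of two elements of $D$. Let $\sigma_D$ equal $1$ on $D$ and $-1$ elsewhere, choose a generator $\theta$ of the group, and put $a_j=\sigma_D(\theta^j)$ for $j\in\Z$. Then $f(z)=\sum_{j=0}^{n-1}a_jz^j$ is called a \emph{characteristic polynomial} of $D$. Shifting, and then truncating or periodically extending, its coefficient sequence produces the polynomials
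\begin{equation}
f_{r,t}(z)=\sum_{j=0}^{t-1}a_{j+r}z^j.   \label{eqn:frt}
\end{equation}
\par
For Paley and Singer difference sets, the limit of $F(f_{r,n})$ was found in~\cite{HohJen1988} and~\cite{JenJenHoh1991}, and that of $F(f_{r,t})$ by Jedwab, Katz, and Schmidt~\cite{JedKatSch2013a},~\cite{JedKatSch2013}. G\"unther and Schmidt~\cite{GueSch2017} went on to treat Gordon-Mills-Welch difference sets, Sidelnikov sets, and unions of cyclotomic classes. Their proofs rest on two criteria adapted from~\cite{JedKatSch2013}, both of which depend on an estimate for exponential sums over the lattice points of three-dimensional polyhedra. The criteria are verified with the help of Gauss, Jacobi, and Eisenstein sums, the Weil bound, and an estimate of Katz~\cite{Kat1988} that relies on Deligne's work on the Weil conjectures.
\par
In this paper we prove the three theorems of~\cite{GueSch2017} afresh, with the following simplifications.
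\begin{enumerate}[(A)]
\item One criterion (Theorem~\ref{thm:criterion}) serves all three families. We prove it in full, and the only estimate involved is the bound for a geometric series.
\item For Gordon-Mills-Welch difference sets, Eisenstein sums and Katz's estimate give way to a character sum in one variable. This also repairs a step of the earlier proof (see the end of Section~\ref{sec:gmw}).
\item For Sidelnikov sets, the additional main term that required a second criterion no longer has to be evaluated.
\item For cyclotomic classes, no Gauss sums are needed. Invariance under $m$-th powers, Parseval's identity, and the Weil bound suffice.
\end{enumerate}
We have not been able to remove Katz's estimate from the Sidelnikov case, where we quote it just as~\cite{GueSch2017} does. No result of~\cite{GueSch2017} or~\cite{JedKatSch2013} is used in the proofs.
\par
Several of our ingredients are borrowed. The correlation of four Fourier coefficients and the counts that give the main terms come from~\cite{JedKatSch2013a} and~\cite{JedKatSch2013}. Interpolation at roots of unity was applied to Fekete polynomials in~\cite{HohJen1988} and~\cite{ConGraPooSou2000}. Klurman, Lamzouri, and Munsch~\cite{KluLamMun2023} combined it with averaging over rotations and bounded the error by the $\ell^1$ norm of the interpolation coefficients; see~\cite{BobKluSha2025} for truncated and extended Fekete polynomials. Section~\ref{sec:moments} carries this device over to arbitrary periodic sequences. Finally, Boothby and Katz~\cite{BooKat2017} obtained asymptotic merit factor formulae for general linear combinations of multiplicative characters. Thus, although Theorem~\ref{thm:cyclotomic} is sharper than its counterpart in~\cite{GueSch2017}, we claim novelty only for its proof.


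\section{Results}
\label{sec:results}

The limits are values of the functions $\varphi_\nu$ introduced in~\cite{GueSch2017}. With $y_+=\max(0,y)$, these are given for real $R$ and $T>0$ by
\[
\frac{1}{\varphi_\nu(R,T)}=1-\frac{2(1+\nu)T}{3}+4\sum_{\ell\ge 1}\bigg(1-\frac{\ell}{T}\bigg)_+^2+\nu\sum_{\ell\in\Z}\bigg(1-\biggabs{1+\frac{2R-\ell}{T}}\bigg)_+^2.
\]
Only $0\le\nu\le 1$ will occur. In this range $\varphi_\nu$ is finite and positive, and its maximum is given in~\cite[Section~2]{GueSch2017}.
\par
The first family lives in $\F_q^*$, where $q>2$ is a power of two. Take a proper subfield $\F_s$ of $\F_q$ and a difference set $B$ of size $s/2$ in $\F_s^*$, with $B=\{1\}$ when $s=2$. The associated \emph{Gordon-Mills-Welch difference set}~\cite{GorMilWel1962} consists of the products $ab$ with $\Tr(a)=1$ and $b\in B$, where $\Tr$ is the trace from $\F_q$ to $\F_s$. In other words, it is
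\begin{equation}
D=\{x\in\F_q^*:\Tr(x)\in B\}.   \label{eqn:gmw}
\end{equation}
\begin{theorem}[{\cite[Theorem~2.1]{GueSch2017}}]
\label{thm:gmw}
Let $q\to\infty$ through powers of two and, for each $q$, let $f$ be a characteristic polynomial of any Gordon-Mills-Welch difference set in $\F_q^*$. Whenever $t/q\to T>0$, we have $F(f_{r,t})\to\varphi_0(0,T)$, regardless of the choice of $r$.
\end{theorem}
\par
For an odd prime power $q$, the \emph{Sidelnikov set}~\cite{Sid1969} in $\F_q^*$ consists of those $x\in\F_q^*$ for which $x+1$ is a square in $\F_q$, zero being counted as a square.
\begin{theorem}[{\cite[Theorem~2.2]{GueSch2017}}]
\label{thm:sidelnikov}
Let $q\to\infty$ through odd prime powers and, for each $q$, let $f$ be a characteristic polynomial of the Sidelnikov set in $\F_q^*$. Whenever $t/q\to T>0$, we have $F(f_{r,t})\to\varphi_0(0,T)$, regardless of the choice of $r$.
\end{theorem}
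\par
The third family lives in the additive group of $\F_p$. Fix an even positive integer $m$ and a subset $S$ of $\Z/m\Z$ of size $m/2$, and put
\[
N=\bigabs{\{(s,s')\in S\times S:s-s'\equiv m/2\pmod m\}}.
\]
For a prime $p\equiv 1\pmod m$ with primitive root $\omega$, the \emph{cyclotomic classes} of order $m$ are the cosets $C_s=\omega^sC_0$ of the group $C_0$ of $m$-th powers in $\F_p^*$. Define
\[
D=\bigcup_{s\in S}C_s\quad\text{and}\quad\Delta=\frac{1}{p^2}\sum_{u\in\F_p^*}\bigg(\bigabs{(D+u)\cap D}-\frac{p}{4}\bigg)^2.
\]
\begin{theorem}
\label{thm:cyclotomic}
Let $p\to\infty$ through primes congruent to $1$ modulo $m$ for which $(p-1)/m$ has a fixed parity. Put $\nu=1$ if this parity is even and $\nu=(4N/m-1)^2$ if it is odd. For each $p$, let $f$ be a characteristic polynomial of $D$. Whenever $r/p\to R$ and $t/p\to T>0$, we have
\[
\frac{1}{F(f_{r,t})}=\frac{1}{\varphi_\nu(R,T)}+\frac{32T}{3}\,\Delta+o(1).
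\]
In particular, $F(f_{r,t})\to\varphi_\nu(R,T)$ if and only if $\Delta\to 0$.
\end{theorem}
\par
This contains~\cite[Theorem~2.3]{GueSch2017}, which asserts the same limit under the hypothesis $(\log p)^3\Delta\to 0$. The specialisations to Paley, Ding-Helleseth-Lam, and Hall sets in~\cite[Corollaries~2.4--2.6]{GueSch2017} amount to estimating $\Delta$ from tables of cyclotomic numbers, and we do not repeat them.
\par
After two preparatory sections, Theorems~\ref{thm:gmw},~\ref{thm:sidelnikov}, and~\ref{thm:cyclotomic} are proved in Sections~\ref{sec:gmw},~\ref{sec:sidelnikov}, and~\ref{sec:cyclotomic}. Throughout, $\E$ denotes an average over a finite group. Implied constants may depend on fixed parameters such as $T$ and $m$, but on nothing that varies with the order of the group.


\section{Merit factors from fourth moments}
\label{sec:moments}

Let $f(z)=\sum_{j=0}^{n-1}a_jz^j$ be a Littlewood polynomial, continue its coefficients with period $n$, and define $f_{r,t}$ by~\eqref{eqn:frt}. For $k\in\Z/n\Z$ and $\kk=(k_1,k_2,k_3,k_4)\in(\Z/n\Z)^4$, put
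\[
X_k=\frac{f(e(k/n))}{\sqrt{n}}\quad\text{and}\quad M(\kk)=\E_h\,X_{h+k_1}X_{h+k_2}\overline{X_{h+k_3}X_{h+k_4}},
\]
where $h$ runs over $\Z/n\Z$. We call $\kk$ \emph{constant} if its four entries are equal and \emph{matched} if $(k_3,k_4)$ is a permutation of $(k_1,k_2)$. On constant tuples, $M$ takes the value
\[
\mu=\E_h\,\abs{X_h}^4.
\]
The condition $k_1-k_2\ne n/2$ below is void for odd $n$. It is included for the sake of Section~\ref{sec:sidelnikov}.
\begin{theorem}
\label{thm:criterion}
Fix real numbers $\nu$ and $\delta>0$, and consider a family of Littlewood polynomials $f$ as above with $n\to\infty$. Suppose that $X_k=O(1)$ for all $k$ and that, for all nonconstant $\kk$ with $k_1-k_2\ne n/2$,
\[
M(\kk)=O(n^{-\delta})+\begin{cases}
1   & \text{if $\kk$ is matched,}\\
\nu & \text{if $k_1=k_2$ and $k_3=k_4$,}\\
0   & \text{otherwise.}
\end{cases}
\]
If $r/n\to R$ and $t/n\to T>0$, then
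\[
\frac{1}{F(f_{r,t})}=\frac{1}{\varphi_\nu(R,T)}+\frac{2T}{3}(\mu-1)+o(1).
\]
For $\nu=0$, no assumption on $r$ is needed.
\end{theorem}
\begin{proof}
Let $I=\{r,r+1,\dots,r+t-1\}$ and write
\[
P(x)=\sum_{j\in I}a_je(jx),\quad W(x)=\sum_{j\in I}e(jx),\quad c_k=c_k(x)=\frac{W(x-k/n)}{\sqrt{n}}.
\]
Fourier inversion, $a_j=n^{-1/2}\sum_kX_ke(-jk/n)$, gives $P(x+h/n)=\sum_kX_{h+k}c_k$. Since $\abs{P(x)}=\abs{f_{r,t}(e(x))}$, it follows that
\begin{equation}
\norm{f_{r,t}}_4^4=\int_0^1\E_h\,\abs{P(x+h/n)}^4\,dx=\int_0^1\sum_{\kk}M(\kk)\,c_{k_1}c_{k_2}\overline{c_{k_3}c_{k_4}}\,dx.   \label{eqn:identity}
\end{equation}
Put $\kappa=\mu-2-\nu$, which is bounded. With $[\,\cdot\,]$ denoting the indicator of a statement, the hypothesis says that $M(\kk)$ equals
\[
[k_1=k_3][k_2=k_4]+[k_1=k_4][k_2=k_3]+\nu\,[k_1=k_2][k_3=k_4]+\kappa\,[\text{$\kk$ constant}]
\]
up to an error that is $O(n^{-\delta})$ for $k_1-k_2\ne n/2$ and $O(1)$ otherwise.
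\par
We first dispose of this error. If $\norm{x}$ is the distance from $x$ to $\Z$, then $\abs{W(x)}\le\min(t,1/(2\norm{x}))$. Hence, uniformly in $x$ and $r$,
\[
\sum_k\abs{c_k}\le\frac{1}{\sqrt{n}}\bigg(2t+n\sum_{\ell=1}^n\frac{1}{\ell}\bigg)=O(\sqrt{n}\log n).
\]
For even $n$, one of $x-k/n$ and $x-k/n-1/2$ has distance at least $1/4$ from~$\Z$, so one of $\abs{c_k}$ and $\abs{c_{k+n/2}}$ is at most $2/\sqrt{n}$. Therefore $\sum_k\abs{c_kc_{k+n/2}}=O(\log n)$. The error thus contributes $O(n^{2-\delta}(\log n)^4+n(\log n)^3)$ to~\eqref{eqn:identity}, and so
\begin{equation}
\norm{f_{r,t}}_4^4=\int_0^1\bigg(2\Big(\sum_k\abs{c_k}^2\Big)^2+\nu\,\Big\lvert\sum_kc_k^2\Big\rvert^2+\kappa\sum_k\abs{c_k}^4\bigg)dx+o(n^2).   \label{eqn:main_terms}
\end{equation}
\par
The equations $j-j'=u$ and $j+j'=u$ have $(t-\abs{u})_+$ and $(t-\abs{2r+t-1-u})_+$ solutions in $I\times I$, respectively. Summation over $k$ retains only the frequencies divisible by $n$, whence
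\begin{align*}
\sum_k\abs{c_k}^2&=\sum_{\ell\in\Z}(t-\abs{\ell n})_+\,e(\ell nx),\\
\sum_kc_k^2&=\sum_{\ell\in\Z}(t-\abs{2r+t-1-\ell n})_+\,e(\ell nx).
\end{align*}
Moreover,
\[
\int_0^1\sum_k\abs{c_k}^4\,dx=\frac{1}{n}\int_0^1\abs{W(x)}^4\,dx=\frac{1}{n}\sum_{u\in\Z}(t-\abs{u})_+^2=\frac{2t^3+t}{3n}.
\]
Apply Parseval's identity to the first two terms in~\eqref{eqn:main_terms} and divide by $t^2$ to obtain
\[
1+\frac{1}{F(f_{r,t})}=2\sum_{\ell\in\Z}\bigg(1-\frac{\abs{\ell}n}{t}\bigg)_+^2+\nu\sum_{\ell\in\Z}\bigg(1-\biggabs{1+\frac{2r-1-\ell n}{t}}\bigg)_+^2+\frac{2\kappa t}{3n}+o(1).
\]
Both sums have boundedly many nonzero terms, and $r$ occurs only in the second. Since $\kappa=(\mu-1)-(1+\nu)$, passing to the limit in each sum gives the result.
\end{proof}
\par
The following special case covers the two families in $\F_q^*$.
\begin{corollary}
\label{cor:criterion}
Fix $\delta\in(0,1]$. Suppose that $X_k=O(1)$ for all $k$, that $\abs{X_k}=1+O(n^{-\delta})$ for all but at most two $k$, and that $M(\kk)=O(n^{-\delta})$ for all unmatched $\kk$ with $k_1-k_2\ne n/2$. If $t/n\to T>0$, then $F(f_{r,t})\to\varphi_0(0,T)$, regardless of the choice of $r$.
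\end{corollary}
\begin{proof}
For matched $\kk$, we have $M(\kk)=\E_h\abs{X_{h+k_1}X_{h+k_2}}^2=1+O(n^{-\delta})$. In particular $\mu\to 1$, and Theorem~\ref{thm:criterion} applies with $\nu=0$.
\end{proof}


\section{Background on character sums}

Let $\psi$ be the canonical additive character of $\F_q$. Every multiplicative character $\alpha$, including the trivial one, is extended by $\alpha(0)=0$. For $v\in\F_q$, write
\[
H_\alpha(v)=\sum_{y\in\F_q^*}\alpha(y)\psi(vy),
\]
so that $G(\alpha)=H_\alpha(1)$ is a Gauss sum. We have
\begin{equation}
H_\alpha(v)=\overline{\alpha}(v)\,G(\alpha),   \label{eqn:H}
\end{equation}
except that $H_\alpha(0)=q-1$ for trivial $\alpha$. Furthermore $\overline{G(\alpha)}=\alpha(-1)G(\overline{\alpha})$, while $G(\alpha)=-1$ for trivial $\alpha$ and $\abs{G(\alpha)}=\sqrt{q}$ otherwise~\cite[Chapter~5]{LidNie1997}.
\par
We use the Weil bound in the following form. It results from~\cite[Theorem~5.41]{LidNie1997} on writing each $\chi_i$ as a positive power of one character of order $q-1$.
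\begin{lemma}[Weil]
\label{lem:weil}
If $x_1,\dots,x_d\in\F_q$ are distinct and $\chi_1,\dots,\chi_d$ are multiplicative characters of $\F_q$, not all trivial, then
\[
\biggabs{\sum_{x\in\F_q}\chi_1(x-x_1)\cdots\chi_d(x-x_d)}\le(d-1)\sqrt{q}.
\]
\end{lemma}
\par
This suffices for correlations of four Gauss sums. The reduction to one variable in the next proof is familiar from the theory of hypergeometric functions over finite fields~\cite{Gre1987}, and the case $\lambda=1$ is the one that arises for Singer difference sets in~\cite{JedKatSch2013}. From now on, $\E_\chi$ is the average over all multiplicative characters of $\F_q$.
\begin{lemma}
\label{lem:four}
Let $\alpha_1,\dots,\alpha_4$ be multiplicative characters of $\F_q$ such that $(\alpha_3,\alpha_4)$ is not a permutation of $(\alpha_1,\alpha_2)$. Then, for every $\lambda\in\F_q^*$,
\[
\bigabs{\E_\chi\,\overline{\chi}(\lambda)\,G(\chi\alpha_1)G(\chi\alpha_2)\overline{G(\chi\alpha_3)G(\chi\alpha_4)}}\le 2q^{3/2}.
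\]
\end{lemma}
\begin{proof}
Put $\beta=\alpha_1\overline{\alpha_3}$ and $\gamma=\alpha_2\overline{\alpha_4}$, which are not both trivial. The substitution $x=uy$ gives
\[
G(\chi\alpha_1)\overline{G(\chi\alpha_3)}=\sum_{x,y\in\F_q^*}(\chi\alpha_1)(x)\,\overline{(\chi\alpha_3)(y)}\,\psi(x-y)=\sum_{u\in\F_q^*}(\chi\alpha_1)(u)\,H_\beta(u-1),
\]
and likewise for the other two factors. By orthogonality, the average in the lemma equals
\begin{equation}
\sum_{u\in\F_q^*}\alpha_1(u)\,\alpha_2(\lambda/u)\,H_\beta(u-1)\,H_\gamma(\lambda/u-1).   \label{eqn:one_variable}
\end{equation}
If $\beta$ is trivial, then $\sum_u\abs{H_\beta(u-1)}\le 2q$ and $\abs{H_\gamma}\le\sqrt{q}$, which gives the bound. The same argument works if $\gamma$ is trivial. Otherwise~\eqref{eqn:H} shows that~\eqref{eqn:one_variable} has magnitude
\[
q\,\biggabs{\sum_{u\in\F_q}(\alpha_1\overline{\alpha_4})(u)\,\overline{\beta}(u-1)\,\overline{\gamma}(u-\lambda)}.
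\]
For $\lambda\ne 1$, apply Lemma~\ref{lem:weil} with $d=3$. For $\lambda=1$, apply it with $d=2$ to the characters $\alpha_1\overline{\alpha_4}$ and $\overline{\beta\gamma}$. These are not both trivial, since that would force $\alpha_1=\alpha_4$ and $\alpha_2=\alpha_3$.
\end{proof}
\par
Our last tool is a case of Katz's estimate~\cite[pp.~161--162]{Kat1988}. It is needed only in Section~\ref{sec:sidelnikov}.
\begin{lemma}[Katz]
\label{lem:katz}
If $(\beta_1,\dots,\beta_4)$ and $(\gamma_1,\dots,\gamma_4)$ are tuples of multiplicative characters of $\F_q$ that are not permutations of each other, then
\[
\E_\chi\prod_{i=1}^4G(\chi\beta_i)\overline{G(\chi\gamma_i)}=O(q^{7/2})
\]
with an absolute implied constant.
\end{lemma}
\par
In the next two sections, $n=q-1$ and $\theta$ is the generator of $\F_q^*$ that defines the characteristic polynomial $f$ of $D$. We let $\xi$ be the multiplicative character with $\xi(\theta)=e(1/n)$, so that
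\begin{equation}
\sqrt{n}\,X_k=\sum_{x\in\F_q^*}\sigma_D(x)\,\xi^k(x).   \label{eqn:mellin}
\end{equation}
Given $\kk$, we write $\alpha_i=\xi^{k_i}$. The average over $h$ in $M(\kk)$ then becomes an average over $\chi=\xi^h$.


\section{Gordon-Mills-Welch difference sets}
\label{sec:gmw}

Theorem~\ref{thm:gmw} is obtained by inserting the next proposition into Corollary~\ref{cor:criterion} with $\delta=1/4$.
\begin{proposition}
\label{pro:gmw}
For a characteristic polynomial of the set~\eqref{eqn:gmw}, we have $\abs{X_0}^2=1/n$ and $\abs{X_k}^2=q/n$ for $k\ne 0$. Moreover, $\abs{M(\kk)}\le 2q^{7/4}/n^2$ for all unmatched $\kk$.
\end{proposition}
\begin{proof}
Let $\psi_s$ be the canonical additive character of $\F_s$. Regard $\sigma_B$ as a function on $\F_s$, with $\sigma_B(0)=-1$. Its mean is zero, so there are coefficients $b_\lambda$ with
\[
\sigma_B(y)=\sum_{\lambda\in\F_s^*}b_\lambda\psi_s(\lambda y)\quad\text{and hence}\quad\sigma_D(x)=\sigma_B(\Tr(x))=\sum_{\lambda\in\F_s^*}b_\lambda\psi(\lambda x).
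\]
By~\eqref{eqn:H}, every multiplicative character $\chi$ of $\F_q$ therefore satisfies
\begin{equation}
\sum_{x\in\F_q^*}\sigma_D(x)\chi(x)=G(\chi)\,C(\chi),\quad\text{where}\quad C(\chi)=\sum_{\lambda\in\F_s^*}b_\lambda\overline{\chi}(\lambda).   \label{eqn:GC}
\end{equation}
We claim that $\abs{C(\chi)}=1$. If $\chi$ is trivial on $\F_s^*$, then $C(\chi)=\sigma_B(0)=-1$. If not, then the calculation leading to~\eqref{eqn:GC}, carried out in $\F_s$, shows that $\abs{2\sum_{y\in B}\chi(y)}=\sqrt{s}\,\abs{C(\chi)}$. Each element of $\F_s^*\setminus\{1\}$ is a quotient of two elements of $B$ in $s/4$ ways, so $\abs{\sum_{y\in B}\chi(y)}^2=s/2-s/4$, and the claim follows. In view of~\eqref{eqn:mellin}, this gives the values of $\abs{X_k}$.
\par
From~\eqref{eqn:mellin} and~\eqref{eqn:GC} we also have
\[
M(\kk)=\frac{1}{n^2}\,\E_\chi\,\Gamma(\chi)\,G(\chi\alpha_1)G(\chi\alpha_2)\overline{G(\chi\alpha_3)G(\chi\alpha_4)},
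\]
where $\Gamma(\chi)=C(\chi\alpha_1)C(\chi\alpha_2)\overline{C(\chi\alpha_3)C(\chi\alpha_4)}$. The function $\Gamma$ has magnitude~$1$ and depends only on the restriction of $\chi$ to $\F_s^*$. Fourier expansion on the character group of $\F_s^*$ thus gives
\begin{equation}
\Gamma(\chi)=\sum_{\lambda\in\F_s^*}\Gamma_\lambda\,\overline{\chi}(\lambda)\quad\text{with}\quad\sum_{\lambda\in\F_s^*}\abs{\Gamma_\lambda}^2=1.   \label{eqn:Gamma}
\end{equation}
Since $\F_s$ is a proper subfield, the Cauchy-Schwarz inequality yields $\sum_\lambda\abs{\Gamma_\lambda}\le\sqrt{s}\le q^{1/4}$. Now apply Lemma~\ref{lem:four} for each $\lambda$.
\end{proof}
\par
We remark that the proof of~\cite[Proposition~5.3]{GueSch2017}, in the version dated 11~February 2016, equates the average of the characters that are trivial on~$\F_s^*$ with the average of all characters. The former is the indicator of $\F_s^*$ and the latter is the indicator of $\{1\}$, so they agree only for $s=2$. The expansion~\eqref{eqn:Gamma} avoids this step at the cost of a factor $\sqrt{s}$, which does not affect the theorem.


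\section{Sidelnikov sets}
\label{sec:sidelnikov}

Theorem~\ref{thm:sidelnikov} is obtained by inserting the next proposition into Corollary~\ref{cor:criterion} with $\delta=1/2$.
\begin{proposition}
For a characteristic polynomial of the Sidelnikov set in~$\F_q^*$, we have $X_k=O(1)$ for all $k$ and $\abs{X_k}=1+O(q^{-1/2})$ for $k\notin\{0,n/2\}$. Moreover, $M(\kk)=O(q^{-1/2})$ for all unmatched $\kk$ with $k_1-k_2\ne n/2$.
\end{proposition}
\begin{proof}
Let $\eta=\xi^{n/2}$ be the quadratic character, so that $\sigma_D(x)=\eta(1+x)$ for $x\ne -1$. Two applications of~\eqref{eqn:H} show that, for every $\chi$,
\[
G(\eta)\sum_{x\in\F_q^*}\eta(1+x)\chi(x)=\sum_{y\in\F_q^*}\eta(y)\psi(y)H_\chi(y)=G(\chi)\,G(\eta\overline{\chi}).
\]
Put $g(\chi)=G(\chi)/\sqrt{q}$ and $\epsilon=\eta(-1)/g(\eta)$, so that $\abs{\epsilon}=1$. Since $\xi(-1)=-1$, we find from~\eqref{eqn:mellin} that
\[
X_k=\epsilon\,(-1)^k\,g(\xi^k)\overline{g(\xi^k\eta)}+O(q^{-1/2}).
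\]
This proves the assertions about $X_k$. It also gives
\[
M(\kk)=(-1)^{k_1+k_2+k_3+k_4}\;\E_\chi\prod_{i=1}^4g(\chi\beta_i)\overline{g(\chi\gamma_i)}+O(q^{-1/2}),
\]
where
\[
(\beta_1,\dots,\beta_4)=(\alpha_1,\alpha_2,\eta\alpha_3,\eta\alpha_4)\quad\text{and}\quad(\gamma_1,\dots,\gamma_4)=(\eta\alpha_1,\eta\alpha_2,\alpha_3,\alpha_4).
\]
By Lemma~\ref{lem:katz}, it remains to show that, if these tuples are permutations of each other and $\alpha_1\ne\eta\alpha_2$, then $\kk$ is matched. In this situation $\alpha_1$ must equal $\alpha_3$ or $\alpha_4$, say $\alpha_3$. Removing $\alpha_1$ and $\eta\alpha_1$ from both tuples leaves $(\alpha_2,\eta\alpha_4)$ and $(\eta\alpha_2,\alpha_4)$, and so $\alpha_2=\alpha_4$.
\end{proof}


\section{Unions of cyclotomic classes}
\label{sec:cyclotomic}

We keep the notation of Theorem~\ref{thm:cyclotomic} and take $n=p$. The idea is that $X_k$ depends only on the cyclotomic class of $k$ and that, by the Weil bound, the classes of distinct translates of a random element are nearly independent.
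\begin{lemma}
\label{lem:independence}
Let $d\le 4$, let $x_1,\dots,x_d\in\F_p$ be distinct, and let $g_1,\dots,g_d$ be functions from $\F_p$ to $\C$ that are $O(1)$ and constant on each cyclotomic class of order $m$. Then
\[
\E_h\prod_{i=1}^dg_i(h+x_i)=\prod_{i=1}^d\E_h\,g_i(h)+O(p^{-1/2}).
\]
\end{lemma}
\begin{proof}
On $\F_p^*$, each $g_i$ is a linear combination, with bounded coefficients, of the $m$ multiplicative characters that are trivial on $C_0$. The coefficient of the trivial character is $\E_h\,g_i(h)+O(1/p)$. Discard the $d$ values $h=-x_i$, at a cost of $O(1/p)$, and multiply out. The term in which all characters are trivial gives the main term, and each of the others is $O(p^{-1/2})$ by Lemma~\ref{lem:weil}.
\end{proof}
\par
Theorem~\ref{thm:cyclotomic} is now a consequence of Theorem~\ref{thm:criterion} and the next proposition.
\begin{proposition}
A characteristic polynomial of $D$ satisfies the hypotheses of Theorem~\ref{thm:criterion} with $\delta=1/2$ and with $\nu$ as in Theorem~\ref{thm:cyclotomic}. Moreover, $\mu=1+16\Delta+O(1/p)$.
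\end{proposition}
\begin{proof}
We have $a_j=\sigma_D(vj)$, where $v\ne 0$ is the chosen generator of $\F_p$. For $c\in C_0$ we have $a_{cj}=a_j$, and therefore $X_{ck}=X_k$. Since $\sum_k\abs{X_k}^2=p$ and each class has $(p-1)/m$ elements, it follows that $\abs{X_k}^2\le 2m$ for $k\ne 0$. Also $X_0=-p^{-1/2}$, so that $X_k=O(1)$ for all $k$.
\par
By orthogonality,
\[
\E_h\,X_h=\frac{a_0}{\sqrt{p}},\qquad\E_h\,\abs{X_h}^2=1,\qquad\E_h\,X_h^2=\frac{1}{p}\sum_{y\in\F_p}\sigma_D(y)\sigma_{-D}(y).
\]
To evaluate the last sum, note that every subset $D'$ of $\F_p$ of size $\abs{D}=(p-1)/2$ satisfies
\begin{equation}
\sum_{y\in\F_p}\sigma_D(y)\sigma_{D'}(y)=4\,\abs{D\cap D'}-p+2.   \label{eqn:overlap}
\end{equation}
If $(p-1)/m$ is even, then $-1\in C_0$ and $-D=D$. If it is odd, then $-1\in C_{m/2}$ and $\abs{D\cap(-D)}=N(p-1)/m$. In both cases $\abs{\E_h\,X_h^2}^2=\nu+O(1/p)$.
\par
Now let $\kk$ be nonconstant. Collect the factors in $M(\kk)$ that have the same shift $k_i$ and apply Lemma~\ref{lem:independence}. If some entry of $\kk$ occurs only once, then the main term contains the factor $\E_h\,X_h$ or its conjugate, and so $M(\kk)=O(p^{-1/2})$. Otherwise $\kk$ consists of two pairs of equal entries. The main term is then $(\E_h\abs{X_h}^2)^2=1$ if $\kk$ is matched and $\abs{\E_h\,X_h^2}^2$ if $k_1=k_2$ and $k_3=k_4$. This verifies the hypotheses of Theorem~\ref{thm:criterion}.
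\par
Finally, write $d_u=\abs{(D+u)\cap D}$. We have $\abs{X_k}^2=p^{-1}\sum_u\rho_u\,e(uk/p)$, where $\rho_u=\sum_ja_ja_{j+u}$ equals $4d_{vu}-p+2$ by~\eqref{eqn:overlap}. Parseval's identity and $\sum_{u\ne 0}d_u=(p-1)(p-3)/4$ give
\[
\mu=1+\frac{1}{p^2}\sum_{u\in\F_p^*}(4d_u-p+2)^2=1+16\Delta-\frac{8(p-1)}{p^2}.\qedhere
\]
\end{proof}


\end{document}
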